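\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\hc}{\operatorname{hc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\uD}{\underline{\Delta}}
\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.} }{\hfill$\square$\par\medskip}

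\begin{document}

\begin{center}
{\Large\bf Auxiliary matrices at $q^N=1$ for all simple Lie algebras.\\[2mm]
Loop groups, complete strings and Drinfeld polynomials}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The auxiliary matrices of the trigonometric vertex models at odd roots of unity are determined in the commensurate sectors. Subject to a coprimality condition on the order of the root, this is done for every simple Lie algebra and every finite-dimensional irreducible auxiliary space, cyclic ones included. These matrices do not commute. Each of them is proved to be the product of an element of the loop group, given by the central character of the auxiliary space, and a universal function of the ordinary transfer matrices. We then derive an operator identity which expresses the Cartan generators of the loop algebra through Baxter's $Q$-operators. It yields the Drinfeld polynomials of all multiplets in terms of Bethe roots, identifies the centres of the complete strings created inside a multiplet with its evaluation parameters, and shows that eigenvectors without complete strings are highest weight vectors. Nothing is assumed about genericity of the Bethe roots or of the inhomogeneities. For the six-vertex model we obtain the spectrum of Korff's full non-abelian family in these sectors. Outside types $A$ and $C$ the eigenspaces turn out not to be completely reducible in general.
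\end{abstract}

\section{Introduction}

When $q$ is a primitive $N^{\text{th}}$ root of unity, the Heisenberg chain
\begin{equation}
H=\sum_{m=1}^{M}\Big(\sigma_m^x\sigma_{m+1}^x+\sigma_m^y\sigma_{m+1}^y+\frac{q+q^{-1}}{2}\,\sigma_m^z\sigma_{m+1}^z\Big)
\end{equation}
and the six-vertex transfer matrix have large degeneracies. In the commensurate sectors $2S^z=0 \bmod N$, Deguchi, Fabricius and McCoy traced them to an action of the loop algebra of $sl_2$ \cite{DFM}. Korff and McCoy found the same kind of symmetry in the vertex models attached to other simple Lie algebras \cite{KM}. The present article determines how this symmetry is related to the auxiliary matrices and to the Bethe roots, for an arbitrary simple Lie algebra $\g$ of rank $r$. We assume throughout that
\begin{equation}\label{N}
N\geq3\text{ is odd},\qquad \gcd(N,r+1)=1\text{ for }\g=A_r,\qquad 3\nmid N\text{ for }\g=E_6,G_2 .
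\end{equation}
We first recall the problem in the six-vertex case.

\subsection{Auxiliary matrices and the loop symmetry}

At a root of unity the quantum group has a large centre, and its irreducible representations come in continuous families. Using them as auxiliary spaces, Korff constructed auxiliary matrices $Q_p(z)$ for the six-vertex model \cite{K1}. They are labelled by the points $p$ of the hypersurface
\begin{equation}\label{SZ}
\mathbf{x}\mathbf{y}+\mathbf{z}+\mathbf{z}^{-1}=\mu^N+\mu^{-N}.
\end{equation}
They commute with the transfer matrix but in general not with each other. For this reason the spectral analysis in \cite{K2} is confined to the subfamily $\mathbf{x}=\mathbf{y}=0$. The zeroes of its eigenvalues consist of Bethe roots and of \emph{complete strings}, that is, factors $1-az^N$. Korff observed in examples that the strings reproduce the Drinfeld polynomial of the loop algebra multiplet. For the latter Fabricius and McCoy had proposed the expression \cite{FM}
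\begin{equation}\label{FM}
P(z^N)=\frac1N\sum_{\ell\in\Z_N}\frac{(1-zq^\ell)^M}{B(zq^{\ell+1})B(zq^{\ell-1})},
\end{equation}
where $B$ is the polynomial of the Bethe roots and $B(0)=1$.

Deguchi proved that six-vertex Bethe states with finite and distinct roots are highest weight vectors with the polynomial (\ref{FM}), under the hypothesis that these solutions of the Bethe equations are isolated \cite{De}. Miao, Lamers and Pasquier established the functional relations of the abelian subfamily and conjectured that semicyclic auxiliary matrices create complete strings \cite{MLP}. For later work on the degeneracies see \cite{HJM,HGP}, and for symmetries obtained from non-commuting transfer matrices see \cite{VMY}. All of these results concern $\g=sl_2$. For general $\g$, Frenkel and Hernandez constructed polynomial Baxter operators and proved the formula of Frenkel and Reshetikhin for the spectrum \cite{FR,FH}. They require that $q$ is not a root of unity and treat the boundary twist as a formal parameter, so the loop symmetry is absent there.

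\subsection{Statement of results and outline}

Precise definitions are given in Section 2. The \emph{quantum space} $W$ is a finite-dimensional module of the restricted quantum loop algebra. The \emph{auxiliary space} $V$ is a finite-dimensional module of the non-restricted one and may be cyclic. The auxiliary matrix $Q_V(z)$ is the trace over $V$ of the universal $R$-matrix. If $V$ is itself a restricted module, we write $T_V(z)$ instead and call it a transfer matrix. Let $\cB$ be the algebra generated by the coefficients of the transfer matrices of the $r$ fundamental representations.

The \emph{commensurate sector} $W_c$ is the sum of the weight spaces of $W$ whose weights are divisible by $N$. It carries an action of the loop algebra $L\g=\g\otimes\C[s,s^{-1}]$. Let $G$ be the simply connected group of $\g$.

\begin{theorem}\label{T1}
For every irreducible auxiliary space $V$ there are an element $G_V(s)\in G(\C[[s]])$, depending only on the central character of $V$, and a series $\tau_V(z)\in\cB[[z]]$ with $\tau_V(0)=\dim V$, such that for every quantum space $W$
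\begin{equation}\label{main}
Q_V(z)=\tau_V(z)\,G_V(z^Ns)\qquad\text{on }W_c .
\end{equation}
The algebra $\cB$ is commutative, commutes with $L\g$ and contains the coefficients of all transfer matrices.
\end{theorem}

Thus the non-abelian family of auxiliary matrices is the exponentiated loop symmetry, dressed by the ordinary conserved charges. In particular, two auxiliary matrices commute on $W_c$ as soon as their central characters commute in the loop group.

Next let $W$ be a \emph{chain}, by which we mean the root of unity limit of a tensor product of irreducible representations, with arbitrary inhomogeneities. Let $\pi_i(z)$ be the quantum Drinfeld polynomials of its pseudo-vacuum. For the homogeneous six-vertex model $\pi(z)=(1-z)^M$. With $a_{ij}$ the Cartan matrix and $q_i=q^{(\alpha_i,\alpha_i)/2}$, put for commuting series $f=(f_1,\dots,f_r)$
\begin{equation}\label{R}
\sR_i[f](z)=\frac{1}{f_i(zq_i)f_i(zq_i^{-1})}\prod_{j\neq i}\ \prod_{k=1}^{-a_{ij}}f_j\big(zq_i^{a_{ij}-1+2k}\big).
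\end{equation}
In terms of the simple coroots $\alpha_i^\vee$ and the fundamental coweights $\omega_i^\vee$ define
\begin{equation}\label{PG}
P_i(u)=\exp\Big(-\sum_{n\geq1}\frac{u^n}{n}\,\alpha_i^\vee\otimes s^n\Big),\qquad
\Gamma_i(u)=\exp\Big(\sum_{n\geq1}\frac{u^n}{n}\,\omega_i^\vee\otimes s^n\Big).
\end{equation}
The eigenvalues of the $P_i(u)$ on a highest weight vector of $L\g$ are its classical Drinfeld polynomials.

\begin{theorem}\label{T2}
On the commensurate sector of a chain, the normalised Baxter operators of \cite{FH} have a limit when the deformation parameter is first set equal to $q$ and the twist is then removed. The limits $\bQ_1(z),\dots,\bQ_r(z)$ are commuting polynomials in $z$ with $\bQ_i(0)=1$, and they have the following properties.
\begin{enumerate}
\item[(i)] The coefficients of the ratios $\bQ_i(qz)/\bQ_i(z)$ generate the same algebra of operators as $\cB$.
\item[(ii)] The series $\bQ_i(z)\,\Gamma_i(z^N)^{-1}$ has coefficients in $\cB$.
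\item[(iii)] One has the operator identity
\begin{equation}\label{PD}
P_i(z^N)=\frac1N\sum_{\ell\in\Z_N}\pi_i(zq^\ell)\,\sR_i[\bQ](zq^\ell).
\end{equation}
\end{enumerate}
\end{theorem}

We write $V(\mu)_a$ for the irreducible $\g$-module of highest weight $\mu$, made into an $L\g$-module by setting $s=a$.

\begin{theorem}\label{T3}
Let $W$ be a chain.
\begin{enumerate}
\item[(i)] Two joint eigenvalues of the $\bQ_i$ on $W_c$ belong to the same eigenvalue of the transfer matrices if and only if they agree after removal of all complete strings.
\item[(ii)] Let $V(\mu_1)_{a_1}\otimes\dots\otimes V(\mu_n)_{a_n}$ be a composition factor of $W_c$ under the joint action of $L\g$ and $\cB$, and let $B_i(z)$ be the eigenvalue of $\bQ_i(z)$ on its highest weight vector. Then its Drinfeld polynomials are
\begin{equation}\label{Dr}
\prod_{k=1}^n(1-a_kz^N)^{\mu_k(\alpha_i^\vee)}=\frac1N\sum_{\ell\in\Z_N}\pi_i(zq^\ell)\,\sR_i[B](zq^\ell).
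\end{equation}
On a tensor product of vectors of weights $\mu_k-\sum_jm_{kj}\alpha_j$, the eigenvalue of $\bQ_i(z)$ is $B_i(z)\prod_k(1-a_kz^N)^{m_{ki}}$.
\item[(iii)] Every weight vector in $W_c$ which is a joint eigenvector of the $\bQ_i$, and whose eigenvalues $B_i$ contain no complete string, is a highest weight vector of $L\g$. Its Drinfeld polynomials are given by the right-hand side of (\ref{Dr}).
\end{enumerate}
\end{theorem}

For $sl_2$, formula (\ref{Dr}) is (\ref{FM}). Theorem \ref{T3} therefore proves the highest weight conjecture, the formula of Fabricius and McCoy and Korff's description of the strings for every $\g$. Coinciding and singular Bethe roots are allowed.

The proofs use no Bethe vectors. We regard an auxiliary matrix as a trace on the positive part of the non-restricted quantum group. The key step is Lemma \ref{rigid}: a trace which annihilates the $N^{\text{th}}$ powers of the real root vectors is determined by its values on pseudo-vacua. Identities such as (\ref{PD}) then only have to be checked there. Reduction to the pseudo-vacuum is the principle behind the $q$-characters of \cite{FR} at generic $q$. Related structures occur in the commutative subalgebra of \cite{En}, in modular representations at the critical level \cite{Ma} and in the treatment of the superintegrable chiral Potts model in \cite{AP}.

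Section 2 fixes the conventions and lists the results we quote. Section 3 contains the key lemma. In Section 4 the loop group factor is split off and Theorem \ref{T1} is proved. Section 5 proves Theorems \ref{T2} and \ref{T3}. Section 6 applies the results to the matrices $Q_p$, exhibits indecomposable eigenspaces and states what remains open. A determinant is computed in the appendix.

\section{Definitions}

Let $\alpha_0,\dots,\alpha_r$ be the simple roots of the untwisted affine algebra of $\g$, and $\delta=\alpha_0+\theta$ with $\theta$ the highest root of $\g$. Short roots have square length $2$, and $(\alpha_i,\alpha_j)=d_ia_{ij}$. The root and weight lattices of $\g$ are $\sQ\subset\sP$. An element of the affine root lattice $\hat\sQ$ is written $\nu=\bar\nu+n(\nu)\delta$ with $\bar\nu\in\sQ$.

Let $v$ be an indeterminate, $v_i=v^{d_i}$ and $[n]_v=(v^n-v^{-n})/(v-v^{-1})$. The quantum loop algebra $U_v$ has generators $E_i,F_i,K_i^{\pm1}$, $0\le i\le r$, with the coproduct
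\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Its Drinfeld generators are normalised by $[h_{i,n},x^\pm_{j,m}]=\pm\frac1n[na_{ij}]_{v_i}x^\pm_{j,n+m}$. The subalgebras $U_v^\pm$ generated by the $E_i$ and by the $F_i$ are graded by $|E_i|=|F_i|=\alpha_i$. An element of $U_v^-$ of degree $\nu$ thus lowers weights by $\bar\nu$. Let $\cA$ be the ring of rational functions of $v$ which are regular at $v=q$. Dropping a subscript $\cA$ from a lattice means setting $v=q$.

\subsection{The two integral forms and the $R$-matrix}

Consider the $r\times r$ matrix $C_{ij}(\zeta)=[a_{ij}]_{\zeta^{d_i}}$. By (\ref{N}), $C(q^n)$ is invertible for all $n$.\footnote{With $c_m=\zeta^m+\zeta^{-m}$, the determinants for $A_r,B_r,C_r,D_r,E_6,E_7,E_8,F_4,G_2$ are $[r+1]_\zeta$, $c_{2r-1}$, $c_{r+1}$, $c_1c_{r-1}$, $[3]_\zeta(c_4-1)$, $c_1(c_6-1)$, $c_8+c_6-c_2-1$, $c_6-1$, $c_4-1$. Apart from the factors $[r+1]_\zeta$ and $[3]_\zeta$, they vanish only at roots of unity of even order.} For $1\le i\le r$ and $n\ge1$ define commuting elements $\xi_{i,n}\in U_v^-$ of degree $n\delta$, and series $X_i,\Pi_i$, by
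\begin{equation}\label{xi}
\frac{h_{i,-n}}{[n]_{v_i}}=\sum_jC_{ij}(v^n)\xi_{j,n},\quad
X_i(z)=\exp\sum_n\xi_{i,n}z^n,\quad
\Pi_i(z)=\exp\Big(-\sum_n\frac{h_{i,-n}}{[n]_{v_i}}z^n\Big).
\end{equation}
We write $\Pi_i(z)=\sum_m\Pi_{i,m}z^m$. At $v=q$ the first relation says that $\Pi_i=\sR_i[X]$.

We use Beck's convex order of the positive real roots and the associated root vectors $E_\beta,F_\beta$ \cite{Be}. The roots $\alpha+n\delta$ with $\alpha>0$ come first, as $\beta_1<\beta_2<\cdots$. The roots $n\delta-\alpha$ come last, as $\cdots<\beta_{-2}<\beta_{-1}$. \emph{Ordered products} are the elements
\begin{equation}\label{PBW}
E_{\beta_1}^{a_1}E_{\beta_2}^{a_2}\cdots h\cdots E_{\beta_{-1}}^{a_{-1}}\in U_v^+,\qquad
F_{\beta_1}^{(a_1)}F_{\beta_2}^{(a_2)}\cdots\xi\cdots F_{\beta_{-1}}^{(a_{-1})}\in U_v^-,
\end{equation}
where $h$ is a monomial in the $h_{i,n}$ with $n\geq 1$, $\xi$ is a monomial in the $\xi_{i,n}$, and $F^{(a)}$ denotes a divided power. Let $\cD_\cA$ and $\cU_\cA$ be the respective $\cA$-spans, and put $\cD^\im_\cA=\cA[h_{i,n}]$ and $\cH_\cA=\cA[\xi_{i,n}]$. We quote three facts.

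\medskip\noindent\textbf{(F1) Duality} \cite{Da,BCP,BN}. The lattice $\cU_\cA$ is the $\cA$-algebra generated by the $F_i^{(a)}$. The universal $R$-matrix is $\Theta\mathcal K$, where $\mathcal K$ acts as $v^{-(\mu,\lambda)}$ on vectors of weights $\mu,\lambda$, and $\Theta=\Theta_{\beta_1}\Theta_{\beta_2}\cdots\Theta^\im\cdots\Theta_{\beta_{-1}}$ with
\begin{equation}\label{Theta}
\Theta_\beta=\sum_{a\ge0}c_{\beta,a}E_\beta^a\otimes F_\beta^{(a)},\qquad
\Theta^\im=\exp\Big(-\sum_{i,n}n(v_i-v_i^{-1})\,h_{i,n}\otimes\xi_{i,n}\Big).
\end{equation}
The $c_{\beta,a}$ are units of $\cA$. So $\Theta$ is the canonical element of a perfect graded pairing, written $b(y)$ for $b\in\cU_\cA$ and $y\in\cD_\cA$, under which the two bases (\ref{PBW}) are dual up to units. This is Lusztig's bilinear form \cite[Ch.~1]{Lu}, up to a rescaling of the generators. It satisfies
\begin{equation}\label{pair}
b(yy')=(\uD b)(y\otimes y'),\qquad \uD F_i^{(n)}=\sum_{a+a'=n}v_i^{aa'}F_i^{(a)}\otimes F_i^{(a')},
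\end{equation}
where $\uD$ is a homomorphism for the product $(b'\otimes b'')(c'\otimes c'')=v^{(|b''|,|c'|)}b'c'\otimes b''c''$. In particular $\cD_\cA$ is an algebra. It is the positive part of the non-restricted form of \cite{BK}.

\medskip\noindent\textbf{(F2) Convexity} \cite{Be,BK}. Omit finitely many roots from either end of the order. The ordered products in the remaining root vectors span a subalgebra $\cD'$ of $\cD_\cA$. Let $\beta$ be the first (or the last) remaining root, and let $\cD''$ be obtained by omitting $\beta$ as well. Then for homogeneous $y\in\cD''$ the element $yE_\beta-v^{(\beta,|y|)}E_\beta y$ (or $E_\beta y-v^{(\beta,|y|)}yE_\beta$) lies in $\cD''$.

\medskip\noindent\textbf{(F3) Highest weights} \cite{CP97,BCP,Ga}. Normalise $F_{\delta-\alpha_i}=K_ix^+_{i,-1}$. On the highest weight vector $\Omega$ of an irreducible finite-dimensional $U_v$-module,
\begin{equation}\label{Garland}
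F_{\delta-\alpha_i}^{(m)}F_i^{(m)}\,\Omega=(-1)^m\,\Pi_{i,m}\,\Omega .
\end{equation}
The eigenvalues $\pi_i(z)$ of $\Pi_i(z)$ on $\Omega$ run through all $r$-tuples of polynomials with constant term $1$. The classical version of (\ref{Garland}) holds in $L\g$, with $e_i\otimes s$, $f_i$ and the coefficients $P_{i,m}$ of $P_i(u)$.

\subsection{The Frobenius map and the loop algebra}

Let $\n=\n_-\oplus s\,\g[s]$ be the subalgebra of $L\g$ generated by the Chevalley generators $f_0,\dots,f_r$. Let $\mathfrak a=\mathfrak h\otimes s\,\C[s]$ be its part of degree in $\Z\delta$. Our variable $s$ is the inverse of the usual loop variable.

\medskip\noindent\textbf{(F4) Frobenius maps} \cite[Ch.~35, 41.1.9]{Lu}, \cite[\S9]{CP97}. There are algebra homomorphisms $\Fr:\cU\to U(\n)$ and $\iota:U(\n)\to\cU$ with $\iota(f_i)=F_i^{(N)}$, $\Fr F_i^{(Na)}=f_i^a/a!$, and $\Fr F_i^{(a)}=0$ for $N\nmid a$. One has $\Fr F^{(N)}_{\delta-\alpha_i}=e_i\otimes s$.

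\medskip
Thus $\Fr\circ\iota=\mathrm{id}$, the map $\iota$ multiplies degrees by $N$, and $\Fr$ vanishes in degrees outside $N\hat\sQ$. Call an ordered product \emph{divisible} if all exponents $a_k$ and all modes $n$ occurring in it are multiples of $N$. Let $Z\subset\cD$ be the span of the divisible products, $Z_+$ its part of positive degree, and
\[
\rho=(\Fr\otimes1)\uD:\ \cU\to U(\n)\otimes\cU .
\]

\begin{lemma}\label{centre}
(a) $\Fr$ annihilates the ordered products which are not divisible and maps the divisible ones to a basis of $U(\n)$. Hence the transpose of $\Fr$ identifies the graded dual of $U(\n)$ with $Z$.

(b) $\rho$ is a coaction and a homomorphism into the ordinary tensor product, and $\rho\,\iota=(1\otimes\iota)\Delta$.

(c) $Z$ is a central subalgebra of $\cD$ whose product is dual to the coproduct of $U(\n)$. For $c\in Z$ one has $b(cy)=(\rho b)(c\otimes y)$.
\end{lemma}

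\begin{proof}
(a) The elements $F_\beta^{(a)}$ with $N\nmid a$ and $\xi_{i,n}$ with $N\nmid n$ have degrees outside $N\hat\sQ$, so $\Fr$ kills them. The number of divisible products of degree $N\nu$ equals $\dim U(\n)_\nu$, and $\Fr$ is surjective.

(b), (c) Let $\rho'$ be $(1\otimes\Fr)\uD$ followed by the flip. The twisting factor in (F1) equals $1$ if one of the two degrees lies in $N\hat\sQ$. Therefore $\rho$, $\rho'$ and $(\Fr\otimes\Fr)\uD$ are homomorphisms into ordinary tensor products. The identities $\rho=\rho'$, $(\Fr\otimes\Fr)\uD=\Delta\Fr$ and $\rho\,\iota=(1\otimes\iota)\Delta$ hold on generators by (\ref{pair}), and so they hold everywhere. The second shows that $\rho$ is a coaction and identifies the product of $Z$. The first gives $b(cy)=(\rho b)(c\otimes y)=(\rho'b)(c\otimes y)=b(yc)$.
\end{proof}

\subsection{Auxiliary matrices}

A quantum space is a finite-dimensional module $W=\bigoplus_{\lambda\in\sP}W[\lambda]$ of type 1 over the restricted algebra at $v=q$, and $W_c=\bigoplus_{\mu\in\sP}W[N\mu]$. The operators $E_i^{(N)},F_i^{(N)}$ define an action of $L\g$ on $W_c$ in which $W[N\mu]$ has weight $\mu$ \cite{KM}. Indeed, the Serre relations follow from (F4). The commutator of $E_i^{(N)}$ and $F_i^{(N)}$ is the classical one because the $q_i$-binomial coefficient of $Nm$ over $k$ vanishes for $0<k<N$ and equals $m$ for $k=N$. The algebra $U(\n)$ acts through $\iota$.

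Since $W_c$ is finite-dimensional, the action factors through $\g\otimes\C[s^{\pm1}]/I$ for a non-zero ideal $I$, and $s\,\C[s]$ maps onto this quotient ring. Hence
\begin{equation}\label{onto}
\n\text{ and }L\g\text{ have the same image in }\operatorname{End}W_c,\text{ and so do }\mathfrak a\text{ and }\mathfrak h\otimes\C[s^{\pm1}].
\end{equation}

A chain is the reduction at $v=q$ of an $\cA$-lattice, stable under the restricted algebra, in a tensor product of irreducible finite-dimensional $U_v$-modules. Its pseudo-vacuum $\Omega$ is the product of the highest weight vectors. We denote the eigenvalues of $\Pi_i(z)$ and $X_i(z)$ on $\Omega$ by $\pi_i(z)$ and $\varphi_i(z)$.

An auxiliary space is a finite-dimensional module $V$ over $\cD$ extended by Cartan elements $K_\lambda$, $\lambda\in\sP$, where $K_\lambda yK_\lambda^{-1}=q^{(\lambda,|y|)}y$. We assume that $Z$ and the $K_{N\mu}$ act by scalars, which form the \emph{central character}. This holds if $V$ is irreducible over this Borel algebra, or over the full non-restricted algebra \cite{BK}. It also holds for restricted modules. On these $K_{N\mu}=1$, and $Z_+$ acts by zero because $E_\beta^N$ and $h_{i,Nn}$ are $[N]_v$ times elements of the restricted form.

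Let $b_V=(\tr_V\otimes1)\Theta$. This is the element of the degree completion of $\cU$ with $b_V(y)=\tr_Vy$. For any such element $b=\sum_\nu b_\nu$ write $b(z)=\sum_\nu z^{n(\nu)}b_\nu$. The auxiliary matrix is
\begin{equation}\label{QV}
Q_V(z)=(\tr_V\otimes1)\big(\Theta(z)(K_\lambda^{-1}\otimes1)\big)\quad\text{on }W[\lambda].
\end{equation}
It is a formal power series in $z$. Define $\kappa_V$ in the maximal torus of $G$ by $\kappa_V^{\,\mu}=K_{N\mu}^{-1}|_V$. Then
\begin{equation}\label{QVc}
Q_V(z)=b_V(z)\,\kappa_V\quad\text{on }W_c .
\end{equation}

Two further results at generic $v$ will be used. For a point $x$ of the torus we put $x^\nu=x^{\bar\nu}$.

\medskip\noindent\textbf{(F5) $q$-characters} \cite{FR,FMu}. For a finite-dimensional $U_v$-module $V$, the series $(\tr_V\otimes1)\Theta^\im(z)$ is obtained from the $q$-character of $V$ by the substitution
\begin{equation}\label{Y}
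Y_{j,a}\mapsto X_j(azv_j^{-1})/X_j(azv_j).
\end{equation}
The $q$-character of the fundamental module $V_k$ is $Y_{k,1}$ plus monomials of lower weight. For each $i$ it is a polynomial in the $Y_{j,a}^{\pm1}$ with $j\ne i$ and the $Y_{i,a}(1+A_{i,av_i}^{-1})$, where $a\in v^\Z$. The monomial $A_{i,a}$ has weight $\alpha_i$ and equals $Y_{i,av_i}Y_{i,av_i^{-1}}$ times a monomial in the $Y_{j,av^m}^{-1}$ with $j\neq i$.

\medskip\noindent\textbf{(F6) Baxter operators} \cite{HJ}, \cite[Theorems 4.1 and 5.9]{FH}. Let $b_i(z;x)$ be the trace of $(x\otimes1)\Theta(z)$ over the $i^{\text{th}}$ positive prefundamental module, divided by the character of that module. It is a formal series in $z$ and the $x^{-\alpha_j}$, $1\le j\le r$. Its restriction to the subalgebra generated by the $h_{j,n}$ is $X_i(z)$. On a tensor product of irreducible modules with highest weight $\lambda_0$, the operator $\varphi_i(z)^{-1}b_i(z;x)$ is a polynomial in $z$ of degree at most $m_i$ on the weight space $\lambda_0-\sum_jm_j\alpha_j$. (In \cite{FH} the factor $\mathcal K$ is included, which only rescales $x$.)

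\section{Traces and their vacuum values}

Let $\cT\subset\cU$ be the span of the homogeneous elements $b$ of degree $\nu$ with $\bar\nu\in N\sQ$ which satisfy
\[
b(yy')=b(y'y)\qquad\text{for all }y,y'\in\cD .
\]
We call them \emph{traces}. The homogeneous components of $b_V$ lie in $\cT$, since conjugation by the $K_\lambda$ shows that $\tr_V$ vanishes in the other degrees.

\begin{lemma}\label{alg}
$\cT$ is a subalgebra of $\cU$ containing $\iota(U(\n))$, and $\rho(\cT)\subset U(\n)\otimes\cT$.
\end{lemma}

\begin{proof}
By (\ref{pair}) the trace property means that $\uD b=\sum b'\otimes b''$ is symmetric. For homogeneous $b,c\in\cT$,
\[
\uD(bc)=\sum q^{(|b''|,|c'|)}\,b'c'\otimes b''c'' .
\]
The degrees $|b|$ and $|c|$ pair with $\hat\sQ$ into $N\Z$. Hence $(|b''|,|c'|)=(|b|-|b'|,|c|-|c''|)$ is congruent to $(|b'|,|c''|)$ modulo $N$, and the sum is symmetric. Also $\uD F_i^{(N)}$ is symmetric. Finally, for $c\in Z$ and $b\in\cT$ the functional $y\mapsto b(cy)$ is a trace, because $c$ is central. By Lemma \ref{centre}(c) this is the last claim.
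\end{proof}

Let $\cU^0=\bigoplus_n\cU_{n\delta}$, and let $\hc:\cU^0\to\cH$ be the projection along the ordered products which contain a real root vector. By (F1), $b$ and $\hc b$ have the same restriction to $\cD^\im$, and this restriction determines $\hc b$.

An ordered product in $\cU^0$ which contains a real root vector ends with some $F^{(a)}_{n\delta-\alpha}$. This factor raises the weight and kills a pseudo-vacuum. Hence $b\,\Omega=(\hc b)\,\Omega$. By (F3), highest weight vectors separate the elements of $\cH_\cA$. The following statements therefore hold at generic $v$, and then also at $v=q$:
\begin{gather}
\hc\text{ is an algebra homomorphism},\qquad \hc\big(F_{\delta-\alpha_i}^{(m)}F_i^{(m)}\big)=(-1)^m\Pi_{i,m},\label{hc1}\\
\hc(bb')=0\quad\text{if }bb'\in\cU^0\text{ and the finite part of }|b'|\text{ has negative height}.\label{hc2}
\end{gather}

\begin{lemma}\label{rigid}
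Let $b\in\cT$ be non-zero and homogeneous of degree $\nu$. Suppose that $b$ vanishes on $E_\beta^N\cD$ for every positive real root $\beta$. Then $\nu\in\Z\delta$ and $\hc b\neq0$.
\end{lemma}

\begin{proof}
We show that $b=0$ if $b$ vanishes on $\cD^\im$. Let $\cD''\subset\cD'$ be as in (F2), taken at $v=q$, with $\beta$ the first root of $\cD'$. Then $\cD'=\sum_aE_\beta^a\cD''$. We claim that if $b$ vanishes on $\cD''$, then it vanishes on $\cD'$.

Let $y\in\cD''$ have degree $\nu-a\beta$ with $a\geq1$. Then $q^{(\beta,|y|)}=q^{-a(\beta,\beta)}$, and $y'=yE_\beta-q^{-a(\beta,\beta)}E_\beta y$ lies in $\cD''$. The trace property gives
\begin{equation}\label{rot}
b\big(E_\beta^{a-1}y'\big)=\big(1-q^{-a(\beta,\beta)}\big)\,b\big(E_\beta^ay\big).
\end{equation}
By (\ref{N}), $(\beta,\beta)$ is prime to $N$, so the factor on the right is non-zero for $0<a<N$. Induction on $a$ shows that $b$ vanishes on $E_\beta^a\cD''$ for $a<N$. For $a\ge N$ it does so by hypothesis. This proves the claim. If $\beta$ is the last root of $\cD'$, the same computation applies to $yE_\beta^a$.

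Only finitely many real roots can occur in an ordered product of degree $\nu$. After omitting finitely many roots from both ends, we therefore reach a subalgebra whose part of degree $\nu$ lies in $\cD^\im$. Restoring the roots one at a time gives $b=0$.
\end{proof}

\section{Separation of the loop group factor}

Let
\[
\cT_0=\{b\in\cT:\ \rho b=1\otimes b\}.
\]
By Lemma \ref{centre} this is a graded subalgebra, and it consists of the traces which vanish on $Z_+\cD$. It contains the components of $b_V$ for every restricted module $V$. From now on $\cB\subset\cT_0$ denotes the subalgebra generated by the components of $b_{V_1},\dots,b_{V_r}$, where $V_k$ is a reduction of the $k^{\text{th}}$ fundamental module. Put $\cH'=\C[\xi_{i,n}:N\nmid n]$.

\begin{proposition}\label{struct}
(a) $\cT_0\subset\cU^0$, and the map $f\otimes b\mapsto\iota(f)b$ is an isomorphism of algebras $U(\n)\otimes\cT_0\to\cT$.

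(b) $\cT_0=\cB$, and $\hc:\cB\to\cH'$ is an isomorphism.

(c) On the subalgebra $\cQ=\iota(U(\mathfrak a))\,\cB$ the map $\hc:\cQ\to\cH$ is an isomorphism.
\end{proposition}

\begin{proof}
(a) Since $E_\beta^N\in Z_+$, Lemma \ref{rigid} shows that $\cT_0\subset\cU^0$ and that $\hc$ is injective on $\cT_0$. By Lemmas \ref{centre}(b) and \ref{alg}, the action through $\iota$ and the coaction $\rho$ make $\cT$ a Hopf module over $U(\n)$. The fundamental theorem on Hopf modules \cite[Theorem 4.1.1]{Sw} says that such a module is freely generated by its coinvariants. So the map is bijective.

For $b\in\cT_0$ we have
\[
\rho\big([F_i^{(N)},b]\big)=\big[f_i\otimes1+1\otimes F_i^{(N)},\,1\otimes b\big]=1\otimes[F_i^{(N)},b].
\]
The commutator therefore lies in $\cT_0$. Its degrees lie in $N\alpha_i+\Z\delta$, so it vanishes. Hence the map is multiplicative.

(b) An element of $\cT_0$ vanishes on $h_{i,Nn}\cD^\im$, so $\hc(\cT_0)\subset\cH'$. As $\hc$ is injective on $\cT_0$, it suffices to prove that $\hc(\cB)=\cH'$.

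In the $q$-character of $V_k$ substitute $Y_{j,v^m}=x^{\omega_j}(1+\zeta^my_j)$, and let $\sum_jJ_{kj}(x,\zeta)y_j$ be the part linear in the $y_j$. By (F5), the coefficient of $z^n$ in $\hc b_{V_k}(z)$ is
\[
\sum_jJ_{kj}(1,q^n)\,(q_j^{-n}-q_j^n)\,\xi_{j,n}+\big(\text{a polynomial in the }\xi_{j,m}\text{ with }m<n,\ N\nmid m\big).
\]
In the appendix we prove that
\begin{equation}\label{Jac}
\det J(x,\zeta)=x^{\omega_1+\dots+\omega_r}\prod_{\alpha>0}\big(1-\zeta^{(\alpha,\alpha)}x^{-\alpha}\big),
\end{equation}
where the product runs over the positive roots of $\g$. For $N\nmid n$ this is non-zero at $x=1$, $\zeta=q^n$, and also $q_j^{-n}\neq q_j^n$. Induction on $n$ gives $\xi_{j,n}\in\hc(\cB)$ for all such $n$.

(c) By (a), $\cQ$ is a subalgebra isomorphic to $U(\mathfrak a)\otimes\cB$, and $\rho(\cQ)\subset U(\mathfrak a)\otimes\cU$. The functional $E_\beta^N\in Z$ vanishes on $U(\mathfrak a)$ for reasons of degree. So the elements of $\cQ$ vanish on $E_\beta^N\cD$, and $\hc$ is injective on $\cQ$ by Lemma \ref{rigid}. The algebra $\iota(U(\mathfrak a))$ is polynomial with $r$ generators in each degree $n\delta$ with $N\mid n$. By (b), $\cB$ is polynomial with $r$ generators in each degree $n\delta$ with $N\nmid n$. Hence $\cQ$ and $\cH$ have the same dimension in each degree.
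\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{struct}, $\cB$ is commutative, contains the coefficients of all transfer matrices and commutes with $\n$. By (\ref{onto}) it commutes with $L\g$ on $W_c$.

By Lemma \ref{centre}, the character by which $Z$ acts on $V$ is a group-like element $g_V$ of the completion of $U(\n)$. It is therefore the exponential of an element of $\n_-\oplus s\,\g[[s]]$, that is, an element $g_V(s)\in G(\C[[s]])$. For $c\in Z$ we have $\tr_V(cy)=g_V(c)\tr_Vy$, which means that $\rho(b_V)=g_V\otimes b_V$. Put $\tau_V=\iota(g_V)^{-1}b_V$. Its components are traces by Lemma \ref{alg}, and
\[
\rho(\tau_V)=\big(g_V^{-1}\otimes\iota(g_V)^{-1}\big)(g_V\otimes b_V)=1\otimes\tau_V .
\]
So they lie in $\cT_0=\cB$. The component of degree zero is $\dim V$. Since $\iota$ multiplies degrees by $N$, equation (\ref{QVc}) becomes (\ref{main}) with $G_V(s)=g_V(s)\kappa_V$.
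\end{proof}

\section{Baxter operators and the Drinfeld polynomials}

Using Proposition \ref{struct}(c), define
\begin{equation}\label{Qi}
Q_i(z)=\hc^{-1}X_i(z)\in\cQ[[z]],\qquad \bQ_i(z)=\varphi_i(z)^{-1}Q_i(z)\quad\text{on a chain}.
\end{equation}
These series commute with each other. Applying $\hc^{-1}$ to (F5) gives the generalised $TQ$ relations of the periodic chain: $T_V(z)$ is the $q$-character of $V$ with $Y_{j,a}$ replaced by $Q_j(azq_j^{-1})/Q_j(azq_j)$.

\begin{proposition}\label{poly}
The coefficients of the series $b_i(z;x)$ in (F6) are rational in $x$ and can be specialised to $v=q$. The specialisation is regular at $x=1$, where it equals $Q_i(z)$. Consequently $\bQ_i(z)$ is a polynomial.
\end{proposition}

\begin{proof}
Let $b$ be the coefficient of $z^n$. It has degree $n\delta$ and satisfies $b(yy')=x^{|y|}b(y'y)$. For such a functional the computation (\ref{rot}) holds at generic $v$, with the factor
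\begin{equation}\label{factor}
x^{\mp\beta}-v^{-a(\beta,\beta)}
\end{equation}
on the right. The upper sign belongs to first roots and the lower sign to last roots. As in the proof of Lemma \ref{rigid}, this expresses every value of $b$ on $\cD_\cA$ through values on $\cD^\im_\cA$. The latter lie in $\cA$ by (F6), and the only denominators which appear are the factors (\ref{factor}). None of them vanishes identically in $x$ at $v=q$. We may therefore set $v=q$, and obtain an element $b(x)\in\cU^0$ depending rationally on $x$.

Now $E_\beta^N$ is central, so $(1-x^{N\beta})\,b(x)(E_\beta^Ny)=0$ for all $y$. Thus $b(x)$ vanishes on $E_\beta^N\cD$, and the recursion is only needed for $0<a<N$. For these $a$ the factors (\ref{factor}) are non-zero at $v=q$, $x=1$. Hence $b(x)$ is regular at $x=1$.

The element $b(1)$ is a trace which vanishes on all $E_\beta^N\cD$, and $\hc b(1)$ is the coefficient of $z^n$ in $X_i(z)$. The coefficient of $z^n$ in $Q_i(z)$ has the same properties, so the two are equal by Lemma \ref{rigid}. The vanishing of the higher coefficients of $\varphi_i(z)^{-1}b_i(z;x)$ on a chain is preserved by both specialisations.
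\end{proof}

It remains to compute the vacuum values of the Cartan generators of the loop algebra.

\begin{proposition}\label{vac}
One has $\hc\iota(P_{i,k})=\Pi_{i,kN}$ for all $i$ and $k$.
\end{proposition}

\begin{proof}
Expand $(e_i\otimes s)^kf_i^k/(k!)^2$ in a Poincar\'e--Birkhoff--Witt basis of $U(\n)$, with the weight-lowering generators on the left, $\mathfrak a$ in the middle and the weight-raising generators on the right. By the classical version of (\ref{Garland}), its component in $U(\mathfrak a)$ is $(-1)^kP_{i,k}$. Every other term ends with a weight-raising generator, so $\hc\circ\iota$ annihilates it by (\ref{hc2}). Put $m=kN$ and $b=\iota\big((e_i\otimes s)^k/k!\big)$. As $(F_\beta^{(N)})^k/k!=F_\beta^{(m)}$ for all real $\beta$, we obtain
\begin{equation}\label{step}
(-1)^k\hc\iota(P_{i,k})=\hc\big(b\,F_i^{(m)}\big).
\end{equation}

The element $b$ has degree $m(\delta-\alpha_i)$. Expand it in ordered products. Those which begin with a root $\alpha+n\delta$, $\alpha>0$, do not contribute to (\ref{step}), again by (\ref{hc2}). In any other ordered product, all real roots have the form $n\delta-\alpha$ with $n\geq1$, and the $\alpha$ add up to $m\alpha_i$. So there are $m$ such roots, counted with multiplicity, and each has $\alpha=\alpha_i$. Comparing the coefficients of $\delta$ shows that this product is $F^{(m)}_{\delta-\alpha_i}$.

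Its coefficient in $b$ is $1$. This follows from Lemma \ref{centre}(a), because $\Fr b=(e_i\otimes s)^k/k!=\Fr F^{(m)}_{\delta-\alpha_i}$ by (F4). By (\ref{hc1}), the right-hand side of (\ref{step}) is therefore $(-1)^m\Pi_{i,m}$. Finally $(-1)^m=(-1)^k$, since $N$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The existence of the limits and their polynomiality are Proposition \ref{poly}.

(i) Write $\log Q_i(z)=\sum_n\hat\xi_{i,n}z^n$, so that $\hat\xi_{i,n}=\hc^{-1}\xi_{i,n}$. By Proposition \ref{struct}(b), $\cB$ is generated by the $\hat\xi_{i,n}$ with $N\nmid n$. These are exactly the modes which occur in $\log\big(Q_i(qz)/Q_i(z)\big)$.

(iii) Proposition \ref{vac} states that $\hc\iota(P_i(z^N))=\frac1N\sum_\ell\Pi_i(zq^\ell)$. Since $\Pi_i=\sR_i[X]$ and $\hc$ is an isomorphism on $\cQ$, we get the identity
\begin{equation}\label{univ}
\iota\big(P_i(z^N)\big)=\frac1N\sum_{\ell\in\Z_N}\sR_i[Q](zq^\ell)\qquad\text{in }\cQ[[z]].
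\end{equation}
On a chain $\sR_i[Q]=\sR_i[\varphi]\,\sR_i[\bQ]=\pi_i\,\sR_i[\bQ]$, which gives (\ref{PD}).

(ii) Put $S_j(z^N)=\exp\sum_{N\mid n}\hat\xi_{j,n}z^n$. Then $Q_j(z)/S_j(z^N)$ lies in $1+z\cB[[z]]$. The factors $S_j$ can be taken out of the sum in (\ref{univ}), so that
\[
\iota(P_i(u))\in\prod_jS_j(u)^{-a_{ij}}\cdot\big(1+u\cB[[u]]\big).
\]
On the other hand $P_i=\prod_j\Gamma_j^{-a_{ij}}$ by (\ref{PG}). Taking logarithms and inverting the Cartan matrix shows that $S_j\,\iota(\Gamma_j)^{-1}$ has coefficients in $\cB$. Hence so does $Q_j(z)\,\iota(\Gamma_j(z^N))^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By Theorem \ref{T2}(i), two joint eigenvalues give the same character of $\cB$ if and only if, for each $i$, the ratio of the two polynomials is invariant under $z\mapsto qz$. This means that on each orbit $\{q^\ell z_0\}$ their orders of vanishing differ by a constant. Equivalently, they agree once all complete strings are removed.

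(ii) By Schur's lemma $\cB$ acts by scalars on a composition factor. The factor is therefore irreducible over $L\g$, and so it is a tensor product of evaluation modules. Evaluating (\ref{PD}) on its highest weight vector gives (\ref{Dr}). On a product of vectors of weights $\lambda_k$, the series $\Gamma_i(u)$ acts by $\prod_k(1-a_ku)^{-\lambda_k(\omega_i^\vee)}$. Theorem \ref{T2}(ii) then gives the remaining eigenvalues.

(iii) Let $w$ be such a vector, of $L\g$-weight $\mu$. By (\ref{PD}) it is an eigenvector of the $P_i(u)$, with eigenvalues $P_i^w(u)$ given by the right-hand side of (\ref{Dr}). By (\ref{onto}) it is an eigenvector of all of $\mathfrak h\otimes\C[s^{\pm1}]$.

Let $\mathcal E\subset W_c$ be the generalised eigenspace of $\cB$ which contains $w$. It is an $L\g$-module. Take any weight $\mu'$ of $\mathcal E$ and a joint eigenvector of the $\bQ_j$ in $\mathcal E$ of that weight. By (i) its eigenvalues are $B_j(z)D_j(z^N)$ with polynomials $D_j$. By (\ref{PD}), the eigenvalue of $P_i(u)$ on it is $P_i^w(u)\prod_jD_j(u)^{-a_{ij}}$.

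In a finite-dimensional $L\g$-module, an eigenvalue of $P_i(u)$ in weight $\mu'$ is a rational function of degree $\mu'(\alpha_i^\vee)$, as one sees on the composition factors. Here the degree is that of the numerator minus that of the denominator. Hence $\mu'=\mu-\sum_j(\deg D_j)\alpha_j$. So $\mu+\alpha_i$ is not a weight of $\mathcal E$, and all $e_i\otimes s^n$ annihilate $w$.
\end{proof}

\section{Discussion}

Both factors in (\ref{main}) can be computed from simple data, since $\tau_V$ is determined by its vacuum values and $G_V$ by one faithful representation. We carry this out for the six-vertex model.

\subsection{The non-abelian family of the six-vertex model}

Let $\g=sl_2$. Let $V$ be the $N$-dimensional representation of $U_q(sl_2)$, with generators $e,f,t$, which belongs to a point $p$ of (\ref{SZ}). Thus
\[
\big((q-q^{-1})e\big)^N=\mathbf x,\qquad \big((q-q^{-1})f\big)^N=\mathbf y,\qquad t^N=\mathbf t,\qquad \mathbf t^2=\mathbf z,
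\]
the Casimir element $qt^2+q^{-1}t^{-2}+(q-q^{-1})^2fe$ equals $\mu+\mu^{-1}$, and the eigenvalues of $t$ are the $N$ roots of $\mathbf t$. It is an auxiliary space through $E_1=e$, $E_0=f$, $K_\omega=t$. In the normalisation of \cite{K2},
\begin{equation}\label{L}
Q_p(z)=\tr_VL_M(w)\cdots L_1(w),\qquad
L(w)=\begin{pmatrix}wqt-t^{-1}&wq(q-q^{-1})tf\\ (q-q^{-1})et^{-1}&wqt^{-1}-t\end{pmatrix},
\end{equation}
with $w=z/\mu$. On each site $F_1=\sigma^-$ and $F_0=\sigma^+$, so that $\pi(z)=(1-z)^M$. Introduce the averaged $L$-operator in the sense of Tarasov \cite{Ta},
\begin{equation}\label{avL}
\mathbf L_p(u)=\begin{pmatrix}u\mathbf t-\mathbf t^{-1}&u\,\mathbf t\,\mathbf y\\ \mathbf x\,\mathbf t^{-1}&u\mathbf t^{-1}-\mathbf t\end{pmatrix}.
\end{equation}
Equation (\ref{SZ}) says that $\det\mathbf L_p(u)=(1-u\mu^N)(1-u\mu^{-N})$.

\begin{proposition}\label{six}
Consider a composition factor $\bigotimes_kS^{m_k}(\C^2)_{a_k}$ of the commensurate sector, and let $B$ be the eigenvalue of $\bQ$ on its highest weight vector. On this factor
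\begin{equation}\label{Qp}
Q_p(z)=N\,B(qz)\,B(qz\mu^{-2})\ \bigotimes_kS^{m_k}\,\mathbf L_p\big(a_kz^N\mu^{-N}\big).
\end{equation}
\end{proposition}

\begin{proof}
In an evaluation module, $\exp\big((q-q^{-1})\sum_nh_ny^n\big)$ acts as \cite{CP91}
\[
\frac{(1-q\mu y)(1-q\mu^{-1}y)}{(1-q^2t^2y)(1-t^2y)} .
\]
By (\ref{Theta}), $\Theta^\im(w)$ therefore becomes $X(qw\mu)X(qw/\mu)\,\Pi(qwt^2)$. The image of the $R$-matrix in $V\otimes\C^2$ is a scalar multiple of $L(w)$ \cite{BG}. Comparing the upper left entries fixes the scalar and gives
\begin{equation}\label{norm}
Q_V(w)=(-1)^M\varphi(qw\mu)\,\varphi(qw/\mu)\,Q_p(z).
\end{equation}

To find $G_V$, take $M=N$. Then $W_c$ is spanned by the two fully polarised states and is the evaluation module $\C^2$ at $s=1$. The matrix elements of $Q_p$ on it are the traces of the $N^{\text{th}}$ powers of the entries of $L$. They form the matrix $N\mathbf L_p(w^N)$. By Theorem \ref{T1} this is a scalar multiple of $G_V(w^N)\in SL_2$, and the diagonal of $G_V(0)$ is $(\mathbf t^{-1},\mathbf t)$. Hence
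\begin{equation}\label{GV}
G_V(u)=-\mathbf L_p(u)\big/\sqrt{\det\mathbf L_p(u)} .
\end{equation}

To find $\tau_V$, take an inhomogeneous chain with $M=nN$ sites, so that $\pi$ is an arbitrary polynomial of degree $M$ with $\pi(0)=1$. By Proposition \ref{vac}, the classical Drinfeld polynomial $P_\Omega(u)=\prod_{k=1}^n(1-a_ku)$ of the pseudo-vacuum is given by $P_\Omega(z^N)=\frac1N\sum_\ell\pi(zq^\ell)$. The diagonal matrix elements at $\Omega$ are
\begin{align*}
\langle Q_V(w)\rangle&=\varphi(qw\mu)\varphi(qw/\mu)\tr_V\big(\pi(qwt^2)t^{-M}\big)
=N\varphi(qw\mu)\varphi(qw/\mu)\,\mathbf t^{-n}P_\Omega(w^N\mathbf z),\\
\langle G_V(w^Ns)\rangle&=\prod_kG_V(a_kw^N)_{11}
=\mathbf t^{-n}P_\Omega(w^N\mathbf z)\big/\sqrt{P_\Omega(w^N\mu^N)P_\Omega(w^N\mu^{-N})}.
\end{align*}
The second one is computed in the irreducible quotient of the module generated by $\Omega$. Put $\tilde Q(z)=Q(z)\,\iota(P(z^N))^{1/2}$. It has coefficients in $\cB$ by the proof of Theorem \ref{T2}(ii). The two formulas show that $\tau_V(w)$ and $N\tilde Q(qw\mu)\tilde Q(qw/\mu)$ agree on all these pseudo-vacua. Since the latter separate the elements of $\cH$, Proposition \ref{struct}(b) gives
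\[
\tau_V(w)=N\,\tilde Q(qw\mu)\,\tilde Q(qw/\mu).
\]

On the composition factor, $\tilde Q(z)$ is the scalar $\varphi(z)B(z)\prod_k(1-a_kz^N)^{m_k/2}$. Insert this and (\ref{GV}) into (\ref{main}) and (\ref{norm}). The square roots cancel. So do the signs, because $\sum_km_k\equiv M\bmod 2$.
\end{proof}

The spectrum of $Q_p$ in the commensurate sectors is thus obtained, for every $p$, by diagonalising $2\times2$ matrices. For $\mathbf x=\mathbf y=0$ and $\mathbf z=\mu^{-N}$ they are diagonal, with entries proportional to $1-a_kz^N\mu^{-2N}$ and $1-a_kz^N$. These are the two possibilities for a string centre in Conjecture 2 of \cite{K2}. For semicyclic representations they are triangular, so the off-diagonal part of $Q_p$ creates or removes complete strings, as anticipated in \cite{MLP}.

\subsection{An example for $N=3$}

Take $M=5$ and $S^z=3/2$, as in \cite{K2}. Let $\sigma$ be the cyclic shift which moves the down spin one site to the right. The trace of degree $\delta$ gives
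\[
Q(z)=1+\frac{F_0F_1+F_1F_0}{q+q^{-1}}\,z+\cdots,\qquad\text{whence}\qquad
\bQ(z)=1-yz,\quad y=\frac{q-\sigma}{1-q\sigma}.
\]
Formula (\ref{Dr}) predicts the evaluation parameter $a=10+10y-y^3$. Direct computation on the chain gives
\[
a=F_0^{(3)}F_1^{(3)}=4+3q^2\sigma+(1+2q)\sigma^2+(1+2q^2)\sigma^3+3q\sigma^4 .
\]
The two expressions agree for all five momenta. For $q=e^{2\pi i/3}$ and $\sigma=e^{2\pi i/5}$, both are $5.9786\ldots$.

\subsection{Eigenspaces which are not completely reducible}

For the six-vertex model, \cite{K2} expects the eigenspaces to decompose into irreducible representations. In general one cannot avoid composition factors.

\begin{proposition}
Let $\g$ be of type $B_r$ $(r\geq3)$, $D_r$ $(r\ge4)$, $E$, $F$ or $G$, so that $\theta$ is a fundamental weight. Let $W$ be the homogeneous chain of $N$ copies of the corresponding fundamental module. For all but finitely many $N$, the pseudo-vacuum generates an $L\g$-module which is indecomposable but reducible. This module lies in a single eigenspace of the transfer matrices.
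\end{proposition}

\begin{proof}
At generic $v$, the fundamental module is the sum of the adjoint and the trivial representation of $U_v(\g)$ \cite{CP95}. Let $\epsilon$ be the projection onto the trivial summand and $\Omega_1$ the highest weight vector. Then $\epsilon(E_0\Omega_1)\neq0$. Otherwise the adjoint summand would be stable under $E_0$, for reasons of weight, whereas the module is irreducible over the Borel subalgebra \cite[\S3]{HJ}. For all but finitely many $N$, the module, $\epsilon$ and this inequality specialise to $v=q$.

The module generated by $\Omega=\Omega_1^{\otimes N}$ is a highest weight module of $L\g$ of weight $\theta$. Hence it is indecomposable, and $\cB$ acts on it by scalars. Suppose it is irreducible. As $\theta$ is fundamental, it is then an evaluation module, so $E_0^{(N)}\Omega\in U(\g)\Omega$. The functional $\epsilon^{\otimes N}$ vanishes on $U(\g)\Omega$. But in the coproduct of $E_0^{(N)}$, only the term with one $E_0$ on each site produces weight zero on each site. So $\epsilon^{\otimes N}(E_0^{(N)}\Omega)$ is a power of $q$ times $\epsilon(E_0\Omega_1)^N\neq0$, a contradiction.
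\end{proof}

\subsection{Open questions}

We have determined the action of all auxiliary matrices on each composition factor of $W_c$, together with its Drinfeld polynomials. We have not determined how many composition factors a given eigenspace has, nor whether every eigenspace contains a vector without complete strings.

Propositions \ref{struct}--\ref{vac} are statements in $\cU$. They therefore apply to any sector $\lambda+N\sP$, with $\n$ as the symmetry algebra, provided the boundary twist $K_\lambda$ is inserted in the trace (\ref{QV}). For periodic boundary conditions in an incommensurate sector, the factor (\ref{factor}) vanishes for some $\beta$ and some $0<a<N$, and Lemma \ref{rigid} no longer applies. That case, and the values of $N$ excluded by (\ref{N}), are not treated here.

\appendix
\section{The linearised $q$-characters}

We prove (\ref{Jac}), treating $\zeta$ as an indeterminate. Denote its right-hand side by $D$. Fix $i$, put $\zeta_i=\zeta^{d_i}$, and let $s_i$ be the simple reflection, acting on $x$.

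To first order in the $y_j$, the substitution $Y_{j,v^m}=x^{\omega_j}(1+\zeta^my_j)$ gives $A_{i,v^m}=x^{\alpha_i}(1+\zeta^m\eta_i)$. Here $\eta_i$ is $(\zeta_i+\zeta_i^{-1})y_i$ plus a combination of the $y_j$ with $j\neq i$. Hence
\[
Y_{i,v^m}\big(1+A^{-1}_{i,v^mv_i}\big)=\big(x^{\omega_i}+x^{\omega_i-\alpha_i}\big)\big(1+\zeta^my_i'\big),\qquad
y_i'=y_i-\frac{\zeta_i\,\eta_i}{1+x^{\alpha_i}} .
\]
The functions $x^{\omega_i}+x^{\omega_i-\alpha_i}$ and $x^{\omega_j}$, $j\neq i$, are $s_i$-invariant. By (F5), the linear parts of the $q$-characters therefore have $s_i$-invariant coefficients with respect to the basis $y_i'$, $y_j$ $(j\ne i)$. The coefficient of $y_i$ in $y_i'$ is
\[
\gamma_i=\frac{1-\zeta_i^2x^{-\alpha_i}}{1+x^{-\alpha_i}},
\]
so $\gamma_i^{-1}\det J$ is $s_i$-invariant. So is $\gamma_i^{-1}D$, because $s_i$ permutes the positive roots other than $\alpha_i$. Thus $\det J/D$ is invariant under the Weyl group.

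Let $w_0$ be the longest element. The Laurent polynomials $D$ and $w_0D$ are coprime over $\C(\zeta)$, and $\det J\cdot w_0D=D\cdot w_0\det J$. Hence $\det J/D$ is a Laurent polynomial in $x$. By (F5), $J_{kj}$ is $\delta_{kj}x^{\omega_k}$ plus terms of lower weight. So $\det J/D$ is $1$ plus a combination of monomials $x^{-\nu}$, where $\nu\neq0$ is a sum of positive roots. Invariance under $w_0$ excludes these monomials, and $\det J=D$.

\end{document}
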